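\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bz}{\bar z}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{\bf Wintgen ideal submanifolds of arbitrary codimension, umbilic points, and the classification of the closed ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
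\maketitle

\begin{abstract}
A submanifold of a space form is Wintgen ideal if the DDVV inequality is an equality at all of its points. We describe the smooth Wintgen ideal submanifolds of dimension $m\ge3$ in every codimension, with no assumption on umbilic points. Unless it is totally umbilic, such a submanifold is near each point the envelope of the $2$-parameter family of spheres given by a harmonic map of a special algebraic type, and all such envelopes are Wintgen ideal. In particular it is real analytic, and its umbilic set is empty or has codimension two. We then classify the closed ones. For $m\ge4$ they are round spheres. For $m=3$ the remaining ones are, up to M\"obius transformations and finite coverings, the minimal circle bundles over immersed $2$-isotropic algebraic curves in a complex quadric.
\end{abstract}

{\bf MSC(2020):\hspace{2mm} 53C42, 53A31, 53C43, 53C24}

\section{Introduction}

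The normalized scalar curvature $s$, the mean curvature vector $H$ and the normal scalar curvature $s^\bot$ of a submanifold in a space form of curvature $c$ satisfy $s\le c+|H|^2-s^\bot$. This is the DDVV inequality, conjectured in \cite{DDVV} and proved in \cite{GT} and \cite{Lu}. Its equality case at a point was determined in \cite{GT}.

\begin{definition}
A submanifold $M^m$ of codimension $p\ge2$ is \emph{Wintgen ideal} if equality holds everywhere. Equivalently, at each point there are orthonormal covectors $\theta_1,\theta_2$, orthonormal normal vectors $n_1,n_2$ and a number $\mu_0$ such that the trace-free second fundamental form is
\begin{equation}\label{form}
B=\mu_0\big(2\theta_1\theta_2\,n_1+(\theta_1^2-\theta_2^2)\,n_2\big).
\end{equation}
The points with $\mu_0=0$ are \emph{umbilic}. At the other points, the orthogonal complement $\DD$ of the kernel of $B$ is the \emph{canonical distribution}.
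\end{definition}

The condition is conformally invariant \cite{DT}, so we take the ambient space to be $\Sp^n$, $n=m+p$. Submanifolds are connected and, except in Remark~\ref{rem-C21}, of class $C^\infty$. Closed means compact without boundary.

The local theory away from umbilic points is well developed. In codimension two, Dajczer and Tojeiro \cite{DT} gave a parametrization by Euclidean minimal surfaces. Li, Ma, Wang and Xie \cite{LMWX} proved that the mean curvature spheres then form a holomorphic $1$-isotropic curve in a complex quadric $Q^{m+2}_+$, and that the envelope of any such curve is Wintgen ideal. In higher codimension Ma and Xie \cite{MX} showed that these spheres form a harmonic map of a Riemann surface, whose envelope is a Wintgen ideal sphere bundle; see \cite{XLMW2,XLMW3} for further developments. Dajczer and Vlachos \cite{DV} gave a local parametric description for $m\ge4$, assuming that there are no umbilic points and that the first normal spaces have constant dimension.

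Much less is known about the global classification, which is posed as a problem in \cite{DV}. Onti, Polymerakis and Vlachos \cite{OPV} constructed closed examples with large first Betti number, and observed that all known closed examples other than surfaces and round spheres have dimension three. Umbilic points cannot be excluded in this problem: we shall see that almost all closed examples in codimension two have them. At such points the M\"obius metric and the moving frames of the local theory break down.

In this paper we extend the correspondence of \cite{LMWX} to every codimension and across umbilic points, and we use it to classify the closed submanifolds.

Let $\LL=\R^{n+2}_1$, with its Lorentz product extended complex bilinearly. Points of $\Sp^n$ are null lines in $\LL$, and an $m$-sphere is represented by a spacelike $p$-plane. A complex vector $v$ is \emph{unit isotropic} if $\<v,v\>=0$ and $\<v,\bar v\>=1$. A map $\Xi$ from a Riemann surface $\Sigma$ to the Grassmannian of spacelike $p$-planes is a subbundle $N\subset\Sigma\times\LL$. Its differential is a $1$-form $\beta=\beta_zdz+\beta_{\bz}d\bz$ with values in $\mathrm{Hom}(N,S)$, where $S=N^\bot$.

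\begin{definition}
A nonconstant harmonic map $\Xi$ of a connected Riemann surface is \emph{admissible} if locally
\begin{equation}\label{adm}
\beta_z=\alpha\,\<\cdot,\bar\xi\>\,\eta
\end{equation}
for a smooth function $\alpha$ and smooth unit isotropic sections $\xi$ of $N^\C$ and $\eta$ of $S^\C$. Let $W$ be the orthogonal complement of $\re\eta,\im\eta$ in $S$, a Lorentzian bundle of rank $m$, and let $w$ be the $W^\C$-component of $\eta_z$. The \emph{envelope} of $\Xi$ is the $\Sp^{m-2}$-bundle
\[
\widehat M=\{(z,[Y])~|~0\ne Y\in W_z,\ \<Y,Y\>=0\},
\]
mapped to $\Sp^n$ by $(z,[Y])\mapsto[Y]$.
\end{definition}

For $p=2$ these are the holomorphic $1$-isotropic curves $[\xi]$ of \cite{LMWX}, now allowed to have branch points at which the limiting tangent direction $\eta$ is spacelike.

\begin{theorem}\label{thm-local}
Let $m\ge3$ and $p\ge2$.

(1) Let $f:M^m\to\Sp^{m+p}$ be Wintgen ideal and not totally umbilic. Then every point of $M$, umbilic or not, has a neighborhood which $f$ parametrizes as an open subset of the regular part of the envelope of an admissible map. In particular $M$ is a real analytic immersed submanifold, and its umbilic set is empty or a submanifold of codimension two made of pieces of round spheres.

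(2) Conversely, the envelope of an admissible map $\Xi$ is immersed exactly where $\<w,Y\>\ne0$. There it is Wintgen ideal, its mean curvature sphere is $\Xi$, and its umbilic points are those over the zeros of $d\Xi$.
\end{theorem}

To state the global result, call a holomorphic curve $[\gamma]:\Sigma\to\C P^n$ \emph{$2$-isotropic} if its local holomorphic lifts satisfy $\<\gamma,\gamma\>=\<\gamma',\gamma'\>=\<\gamma'',\gamma''\>=0$ for the standard bilinear form of $\C^{n+1}$. Put
\[
M_\gamma=\{(z,x)\in\Sigma\times\Sp^n~|~x\in\mathrm{Span}_\R\{\re\gamma(z),\im\gamma(z)\}\},\qquad f_\gamma(z,x)=x .
\]

\begin{theorem}\label{thm-closed}
Let $f:M^m\to\Sp^n$, $m\ge3$, be a closed Wintgen ideal submanifold of any codimension.

(1) If $m\ge4$, then $M$ is a round sphere.

(2) If $m=3$ and $M$ is not a round sphere, then there is a $2$-isotropic holomorphic immersion $[\gamma]$ of a closed Riemann surface, not contained in a line, with the following property. After a M\"obius transformation, and after replacing $M$ by a double cover if necessary, $f$ is a finite covering $M\to M_\gamma$ followed by $f_\gamma$. In particular $f$ is M\"obius equivalent to a minimal immersion.

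(3) For every such $[\gamma]$, the map $f_\gamma$ is a minimal Wintgen ideal immersion. Its umbilic points are the circles over the inflection points of $[\gamma]$.
\end{theorem}

\begin{corollary}\label{cor}
Up to M\"obius transformations and finite coverings, the closed Wintgen ideal submanifolds of codimension two and dimension at least three are the round spheres and the Hopf lifts to $\Sp^5$ of immersed algebraic curves of degree $d\ge2$ in $\C P^2$. For a curve of genus $g$ the lift has $3d+6g-6$ umbilic circles, counted with multiplicity. It is umbilic-free only for a conic.
\end{corollary}

Examples of the type $M_\gamma$ are known; see \cite{DDVV,XLMW1} for the Hopf lifts and \cite{OPV,XLMW3} for others. The content of Theorem~\ref{thm-closed} is that there is nothing else. Away from umbilic points, Theorem~\ref{thm-local}(1) is essentially due to Ma and Xie \cite{MX}, and part (2) extends the envelope arguments of \cite{LMWX,MX}. The main work lies at the umbilic points. For minimal submanifolds, extensions of the nullity foliation across totally geodesic points were obtained in \cite{DKSV} by using analyticity. Here analyticity is not available beforehand. It is in fact false for submanifolds of class $C^{2,1}$, as is Theorem~\ref{thm-closed}.

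The paper is organized as follows. Section~2 fixes the basic equations. Section~3 studies admissible maps and proves Theorem~\ref{thm-local}(2), and Section~4 treats the umbilic-free part of a submanifold. In Section~5 we determine the leading term of $B$ at an umbilic point, and in Section~6 we show that $B$ cannot vanish to infinite order. Section~7 completes the proof of Theorem~\ref{thm-local}. The closed submanifolds are classified in Section~8. Section~9 uses superminimal surfaces in $\mathbb H^4$ to show that the hypotheses are needed.

\section{Basic invariants and equations}

We use the light-cone model as in \cite{Wang,LMWX}, but with a Euclidean lift, which stays smooth at umbilic points. Fix null vectors $o,\wp\in\LL$ with $\<o,\wp\>=-1$, and identify $\Sp^n\setminus\{[\wp]\}$ with $\R^n=\{o,\wp\}^\bot$. For an immersion $f:M^m\to\R^n$, a vector $v\in\R^n$ and a normal vector $\nu$, put
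\[
Y=o+f+\tfrac12|f|^2\wp,\qquad v^\sharp=v+\<v,f\>\wp,\qquad \hat\nu=\nu^\sharp+\<H,\nu\>Y .
\]
Then $dY(v)=v^\sharp$, $\<Y,\wp\>=-1$ and $\<Y(x),Y(y)\>=-\frac12|f(x)-f(y)|^2$. The vectors $\hat\nu$ form a spacelike $p$-plane $N$, the \emph{mean curvature sphere}. Write $\Theta=\nabla^\bot H$, and let $B_\nu$ be the trace-free shape operators. Differentiation gives
\begin{equation}\label{dnu}
d\hat\nu(v)=\widehat{\nabla^\bot_v\nu}+\beta_v\hat\nu,\qquad
\beta_v\hat\nu=-(B_\nu v)^\sharp+\<\Theta(v),\nu\>Y\in N^\bot .
\end{equation}
The Codazzi equation says that
\begin{equation}\label{codazzi}
(\nabla_{v_1}B)(v_2,v_3)+\Theta(v_1)\<v_2,v_3\>\quad\text{is symmetric in }v_1,v_2 .
\end{equation}
Its trace is $\operatorname{div}B=(m-1)\Theta$. Condition \eqref{form} can be written as
\begin{equation}\label{wintgen}
B=\mu\<\cdot,e\>^2\,\bar\ve+\bar\mu\<\cdot,\bar e\>^2\,\ve,\qquad |B|^2=2|\mu|^2,
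\end{equation}
where $\mu\in\C$, and $e$, $\ve$ are unit isotropic tangent and normal vectors. Such forms make up a closed cone. Where $B\ne0$, the lines $[e]$ and $[\ve]$ are smooth and are determined up to simultaneous conjugation, that is, by an orientation of $\DD$.

From now on $m\ge3$. The next lemma uses only \eqref{codazzi} and \eqref{wintgen}, so it also applies to tensors on $\R^m$ with values in $\R^p$.

\begin{lemma}\label{lem-codazzi}
Where $B\ne0$ there is a section $X$ of $\DD$ such that, for all sections $a,a'$ of $\DD^\bot$ and all normal vectors $\nu\perp\ve,\bar\ve$:

(i) the $\DD$-component of $\nabla_aa'$ is $\<a,a'\>X$, so $\DD^\bot$ is integrable;

(ii) $\Theta=-B(X,\cdot)$ and $\<\nabla_ea,e\>=0$;

(iii) the $1$-form $\<\nabla^\bot\ve,\nu\>$ is a multiple of $\<\cdot,\bar e\>$.
\end{lemma}

\begin{proof}
For $v\in\DD$, apply \eqref{codazzi} to $(v,a,a')$. This gives $\Theta(v)\<a,a'\>=-B(v,\nabla_aa')$. Since $B$ has no kernel on $\DD$, we get (i) and the formula for $\Theta$ on $\DD$.

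The triple $(a,e,\bar e)$ gives $\Theta(a)=-B(\nabla_ea,\bar e)=-\mu\<\nabla_ea,e\>\bar\ve$. The left side is real, so both sides vanish. This proves (ii).

Now $\<\Theta,\nu\>=0$, and the $\nu$-component of \eqref{codazzi} with $v_3=e$ says that $\bar\mu\<v_2,\bar e\>\<\nabla^\bot_{v_1}\ve,\nu\>$ is symmetric. This is (iii).
\end{proof}

\section{The geometry of admissible maps}

Let $\Xi$ be a map of a Riemann surface as in the introduction, and let $\nabla$ be the induced connections on $N$ and $S$. The identity $d^2=0$ shows that $\nabla_{\bz}\beta_z=\nabla_z\beta_{\bz}$. Hence this tensor is real, and $\Xi$ is harmonic when it vanishes. If $\Xi$ is identified with the orthogonal projection onto $N$, harmonicity reads
\begin{equation}\label{harm}
\Xi_{z\bz}=(I-2\Xi)(\Xi_z\Xi_{\bz}+\Xi_{\bz}\Xi_z).
\end{equation}
By elliptic regularity, $C^1$ weak solutions of \eqref{harm} are real analytic. For a harmonic map, $\beta_z$ is a holomorphic section with respect to the holomorphic structure $\nabla_{\bz}$. So for an admissible map the zeros of $\alpha$ are isolated, and $[\xi]$, $[\eta]$, $W$ are real analytic.

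Let $P$ be the orthogonal complement of $\re\xi,\im\xi$ in $N$.

\begin{lemma}\label{lem-structure}
Suppose that \eqref{adm} holds with $\alpha\ne0$ on a dense set. Then $\Xi$ is harmonic if and only if
\begin{equation}\label{structure}
\begin{aligned}
\xi_z&=\theta\xi+\alpha\eta,&\qquad \xi_{\bz}&=-\bar\theta\xi+u,\\
\eta_z&=\tau\eta+w,&\qquad \eta_{\bz}&=-\bar\tau\eta-\bar\alpha\xi
\end{aligned}
\end{equation}
for some functions $\theta,\tau$ and sections $u$ of $P^\C$ and $w$ of $W^\C$.
\end{lemma}

\begin{proof}
The $S$-component of $d\xi$ and the $N$-component of $d\eta$ are given by \eqref{adm}. So \eqref{structure} just says that $\nabla_{\bz}$ preserves the lines $[\bar\xi]$ and $[\eta]$. This follows from $\nabla_{\bz}\beta_z=0$. Conversely, it implies that the real tensor $\nabla_{\bz}\beta_z$ is a multiple of $\<\cdot,\bar\xi\>\eta$, hence zero.
\end{proof}

For a section $Z$ of $W^\C$, with $\nabla^W$ the induced connection, we have
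\begin{equation}\label{dZ}
Z_z=\nabla^W_zZ-\<Z,w\>\bar\eta,\qquad Z_{\bz}=\nabla^W_{\bz}Z-\<Z,\bar w\>\eta .
\end{equation}
Put $q=\<w,w\>$ and $h=\<w,\bar w\>$. The real number $h$ may have either sign. Comparing mixed derivatives in \eqref{structure} gives
\begin{equation}\label{integr}
\begin{aligned}
\alpha_{\bz}&=(\bar\tau-\bar\theta)\alpha,&\qquad 2\re\theta_{\bz}&=|\alpha|^2-|u|^2,\\
\nabla^W_{\bz}w&=-\bar\tau w,&\qquad 2\re\tau_{\bz}&=h-|\alpha|^2 .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-local}(2)]
Let $Y$ be a local lift of the envelope, and put $D=\<w,Y\>$. By \eqref{dZ},
\[
dY=\nabla^WY-D\bar\eta\,dz-\bar D\eta\,d\bz .
\]
Modulo $Y$, the first term maps the tangent space of the fiber isomorphically onto $(W\cap Y^\bot)/\R Y$. So the envelope is immersed exactly where $D\ne0$.

Near such a point let $Y$ be the Euclidean lift. Since $N$ is orthogonal to $Y$ and $dY$, it consists of the vectors $\nu'=\nu^\sharp+\<H',\nu\>Y$ for some normal field $H'$. With $II$ the second fundamental form and $g$ the metric, \eqref{adm} gives
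\[
\<II-H'g,\nu\>=-\<d\nu',dY\>=2\re\big(\alpha D\<\nu',\bar\xi\>\,dz^2\big).
\]
The space $S\cap Y^\bot$ is spanned by $Y$ and $dY$. Hence $\eta\equiv e^\sharp \pmod Y$ for a unit isotropic tangent vector $e$, and
\begin{equation}\label{dz}
\<\cdot,e\>=\<dY,\eta\>=-D\,dz .
\end{equation}
Thus $II-H'g$ has the form \eqref{wintgen} with $\mu=\alpha/D$. In particular it is trace-free, so $H'=H$. All the assertions follow.
\end{proof}

\section{Mean curvature spheres away from umbilic points}

Let $f:M^m\to\R^n$ be Wintgen ideal, and let $U$ be the set of non-umbilic points. By a \emph{leaf} we mean a leaf of $\DD^\bot$. The following proposition is essentially contained in \cite{MX}. We include a proof in our notation.

\begin{proposition}\label{prop-U}
Near each point of $U$, the mean curvature sphere descends to an admissible map on the local leaf space with $\alpha\ne0$, and $M$ is an open subset of the regular part of its envelope. With $D=\<w,Y\>$ and $\chi=\<\eta,\wp\>$, we have $\xi=\hat\ve$, $\eta=e^\sharp-\chi Y$, $\chi=-\<e,X\>$, and
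\begin{equation}\label{E}
|B|^2=\frac{2|\alpha|^2}{|D|^2},\qquad
E:=|B|^2+|\Theta|^2=\frac{2|\alpha|^2(1+|\chi|^2)}{|D|^2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\xi=\hat\ve$, $\eta=e^\sharp+\<e,X\>Y$ and $\varpi=-\mu\<\cdot,e\>$, and define $W$ and $P$ as before. By \eqref{dnu} and Lemma~\ref{lem-codazzi}, $\beta$ vanishes on $P$, and
\[
d\xi\equiv\varpi\,\eta+\bar\varpi\,u'\pmod\xi,\qquad u'\in P^\C .
\]
The $W$-component of $d^2\xi=0$ shows that the $W$-component of $d\eta$ is $\varpi w'$ for some $w'\in W^\C$. Therefore $d\eta\equiv\varpi w'-\bar\varpi\xi\pmod\eta$.

It follows that $N$, $[\xi]$ and $[\eta]$ are constant along the leaves. After changing phases, $\xi$, $\eta$ and $\varpi=\<d\xi,\bar\eta\>$ descend to the local leaf space. Give this surface the complex structure for which $\varpi=\alpha\,dz$. Then \eqref{adm} and \eqref{structure} hold, with $w=\alpha w'$, so the map is admissible.

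Since $Y\in W$, the immersion $f$ factors through the envelope. Both manifolds have dimension $m$, so the factoring map is a local diffeomorphism onto regular points. Finally, $\mu=\alpha/D$ by \eqref{dz}, and $|\Theta|^2=|B|^2|\chi|^2$ by Lemma~\ref{lem-codazzi}(ii).
\end{proof}

For the local study at a point $x_0\in M$ we use the following setting. Assume $f(x_0)=0$, and let $\BB\subset\R^n$ be the open ball of radius $R$ about $0$. Let $\Omega$ be the component of $f^{-1}(\BB)$ containing $x_0$. For small $R$, $f$ embeds $\Omega$ as a relatively closed subset of $\BB$, contained in a slightly larger graph over a ball of $T_{x_0}M$. We identify $\Omega$ with its image. Let $L_z$ be the round $(m-2)$-sphere, or affine plane, formed by the null lines of $W_z$.

The next lemma is an analogue of the classical completeness of nullity foliations.

\begin{lemma}\label{lem-leaf}
Let $y\in U\cap\Omega$, and let $\Xi$ be the admissible map on a small local leaf space at $y$. For each $z$, the whole set $L_z\cap\BB$ is a leaf of $U\cap\Omega$. It consists of regular points of the envelope of $\Xi$, and \eqref{E} holds on it.
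\end{lemma}

\begin{proof}
Let $L$ be the leaf of $U\cap\Omega$ corresponding to $z$. It is open in $L_z\cap\BB$. The vector $w'=w/\alpha$ is constant along $L$, up to a phase and conjugation. Hence $|B|=\sqrt2/|\<w',Y\>|$ on all of $L$, with one fixed $w'$, and $|B|$ has a positive lower bound on $L$.

A limit point of $L$ in $\BB$ therefore lies in $U\cap\Omega$. It has the same space $W$ by continuity, so its leaf is an open subset of $L_z$ and meets $L$. Thus $L$ is closed in $L_z\cap\BB$, which is connected, being the intersection of a round sphere with a ball. Finally, $D\ne0$ on $L$ because $|B|$ is finite.
\end{proof}

\section{The leading term at an umbilic point}

Let $x_0$ be an umbilic point at which $B$ vanishes to finite order $k\ge1$. In graph coordinates $x\in\R^m$ and an orthonormal normal frame,
\begin{equation}\label{taylor}
B=B_0+O(|x|^{k+1}),\qquad \Theta=\Theta_0+O(|x|^k).
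\end{equation}
Here $B_0\ne0$ and $\Theta_0=\frac1{m-1}\operatorname{div}B_0$ are homogeneous polynomials of degrees $k$ and $k-1$, with values in $\R^p$. They satisfy \eqref{codazzi} for the flat metric. Each $B_0(x)=\lim_{t\to0}t^{-k}B(tx)$ has the form \eqref{wintgen}.

\begin{lemma}\label{lem-leading}
We have $\Theta_0=0$. After a rotation of $\R^m$,
\[
B_0=\re\big(b\,\zeta^k\,d\zeta^2\big),\qquad \zeta=x_1+ix_2,\quad 0\ne b\in\C^p .
\]
\end{lemma}

\begin{proof}
In this proof $e,\ve,\mu,X,\DD$ refer to $B_0$. The flat Codazzi equation is
\[
\partial_i(B_0)_{jl}-\partial_j(B_0)_{il}=\delta_{il}(\Theta_0)_j-\delta_{jl}(\Theta_0)_i .
\]
Apply $\partial_r$, sum cyclically over $i,j,r$, and take $l=i\ne j,r$. This gives $d\Theta_0=0$, as $m\ge3$. So $\Theta_0=dH_0$ with $H_0$ homogeneous of degree $k$.

Suppose that $H_0\not\equiv0$, and work on a small ball where $B_0\ne0$ and $H_0\ne0$. By Euler's identity and Lemma~\ref{lem-codazzi}(ii), $kH_0=-B_0(X,x)$. Thus $X\ne0$ and $\<x,e\>\ne0$. By homogeneity $[\ve]$ is constant in the radial direction. Lemma~\ref{lem-codazzi}(iii) then shows that it is constant, and we may take $\ve$ constant. The polynomial $\phi=\<H_0,\ve\>$ has gradient
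\[
\nabla\phi=-\mu\<X,e\>e\ne0 .
\]
Hence $\<\nabla\phi,\nabla\phi\>=0$ on the ball, and so on all of $\C^m$.

Such polynomials are harmonic, by a theorem of Ababou, Baird and Brossard \cite{ABB}. We recall a proof. The Hessian $A$ satisfies $A\nabla\phi=0$. So the integral curves of $\nabla\phi$ are lines, and $\nabla\phi(x+t\nabla\phi(x))=\nabla\phi(x)$. Differentiating in $x$ shows that $A(x)(I+tA(x))^{-1}=A(x+t\nabla\phi(x))$ is a polynomial in $t$. Thus $A(x)$ is nilpotent and $\operatorname{tr}A=0$.

On the other hand $A(e,\cdot)=0$ on our ball. For a unit field $a$ in $\DD^\bot$, Lemma~\ref{lem-codazzi}(i) gives $A(a,a)=-d\phi(X)$. Therefore $\operatorname{tr}A=(m-2)\mu\<X,e\>^2\ne0$, a contradiction. This proves $\Theta_0=0$.

Now $X=0$, so the leaves of $B_0$ are pieces of affine planes. By \eqref{codazzi}, $B_0=dG$ for a polynomial $G$ with values in $\R^m\otimes\R^p$, and $G$ is constant on the leaves. Let $a$ be a local section of $\DD^\bot$. By Lemma~\ref{lem-codazzi}(ii) the $\DD$-component of $\nabla_ea$ is $\lambda e$ for some $\lambda\in\C$. Differentiate $G(x+ta(x))=G(x)$ in the direction $e=e(x)$. For small $t$ we get
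\[
(1+t\lambda)\,B_0(x+ta)(e,\cdot)=B_0(x)(e,\cdot)\ne0 .
\]
This is a polynomial identity in $t$, so $\lambda=0$. Hence $\DD^\bot$ is locally constant.

After a rotation, the polynomial $B_0$ annihilates $\partial_3,\dots,\partial_m$ on an open set, and thus everywhere. By \eqref{codazzi} it does not depend on $x_3,\dots,x_m$, and it is the real part of a holomorphic quadratic differential in $\zeta$. Homogeneity gives the stated form.
\end{proof}

\begin{corollary}\label{cor-E}
The function $E=|B|^2+|\Theta|^2$ vanishes exactly at the umbilic points.
\end{corollary}

\begin{proof}
If $B$ vanishes at $x_0$ to order one, then $\Theta(x_0)=\Theta_0=0$. If it vanishes to higher order, use $\operatorname{div}B=(m-1)\Theta$.
\end{proof}

\section{Umbilic points have finite order}

We now prove a strong unique continuation property. The model is Hadamard's three circles theorem on the leaf space. The difficulty is that the leaves may a priori be arbitrarily small spheres, so that $X$ is unbounded. We need an estimate whose constants do not depend on $X$.

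Let $x\in U$ lie over $z_0$. Extend $Y(x)$ to a section $Z$ of $W$ by $\nabla^W$-parallel transport along the rays from $z_0$. It is null, so it defines a map $z\mapsto x(z)\in L_z$ into $M$, which we call the \emph{radial section} through $x$.

\begin{lemma}\label{lem-radial}
There is a vector $\sigma$ in the complexification of $\DD^\bot_x$ such that, along the radial section through $x$, at $z_0$,
\begin{gather}
f_z=-D\bar e,\qquad f_{z\bz}=|D|^2(H-\re\sigma),\label{fzz}\\
(\log E)_{z\bz}\ge|D|^2(|\sigma|^2-C).\label{logE}
\end{gather}
The constant $C$ depends only on upper bounds for $|B(x)|$ and $|H(x)|$.
\end{lemma}

\begin{proof}
Choose the phase of $\eta$ so that $\tau(z_0)=0$. Put $\ell=-\<Z,\wp\>$, $\widetilde D=\<w,Z\>$ and $\Lambda=1+|\chi|^2$. Along the section,
\[
Y=Z/\ell,\qquad E=2|\alpha|^2\Lambda\,\ell^2/|\widetilde D|^2 .
\]
The formulas below are evaluated at $z_0$, where $\ell=1$ and $\widetilde D=D$.

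The projection of $\wp$ to $N$ is $-\hat H$. So its projection to $W$ is
\[
\wp^W=\wp+\hat H-\bar\chi\eta-\chi\bar\eta,\qquad \<\wp^W,\wp^W\>=-K,\quad K=|H|^2+2|\chi|^2 .
\]
The space $W$ is spanned by $Y$, $\wp^W$ and $(\DD^\bot)^\sharp$. Since $\<w,Y\>=D$, we can write
\[
w=D\big((K-\kappa)Y+\sigma^\sharp-\wp^W\big),\qquad\kappa\in\C .
\]
This defines $\sigma$, and gives
\begin{equation}\label{hq}
\<w,\wp\>=D\kappa,\quad h=|D|^2(|\sigma|^2+K-2\re\kappa),\quad q=D^2(\<\sigma,\sigma\>+K-2\kappa).
\end{equation}
In particular $\re(q\bar D/D)\le h$.

By construction $\nabla^WZ=0$ and $\re\nabla^W_z\nabla^W_{\bz}Z=0$ at $z_0$. From \eqref{integr},
\[
\widetilde D_{\bz}=-\bar\tau\widetilde D+\<w,\nabla^W_{\bz}Z\>
\]
near $z_0$, and this vanishes at $z_0$. So \eqref{dZ} gives $Z_{z\bz}=\nabla^W_z\nabla^W_{\bz}Z-\bar Dw$. As $Z_{z\bz}$ is real, we obtain
\begin{equation}\label{Zzz}
Z_z=-D\bar\eta,\qquad Z_{z\bz}=-\re(\bar Dw),\qquad \nabla^W_z\nabla^W_{\bz}Z=\tfrac12(\bar Dw-D\bar w).
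\end{equation}
Hence $\ell_z=D\bar\chi$ and $\ell_{z\bz}=|D|^2\re\kappa$. It follows that $Y_z=-D\bar e^\sharp$, and that
\[
Y_{z\bz}\equiv-\re(\bar Dw)+|D|^2(\bar\chi\eta+\chi\bar\eta)\equiv|D|^2\big(H^\sharp-\re\sigma^\sharp+\wp\big)\pmod Y .
\]
Both ends are orthogonal to $\wp$, so they are equal. This proves \eqref{fzz}.

Next we estimate the four factors of $E$. From \eqref{integr} and \eqref{Zzz},
\begin{align*}
(\log|\alpha|^2)_{z\bz}&=h-2|\alpha|^2+|u|^2\ge h-2|\alpha|^2,\\
(\log\ell^2)_{z\bz}&=2|D|^2(\re\kappa-|\chi|^2),\\
(\log|\widetilde D|^2)_{z\bz}&=-2\re\tau_{\bz}+\re(q\bar D/D)-h\le|\alpha|^2-h .
\end{align*}
For the last factor, \eqref{structure}, \eqref{dZ} and \eqref{integr} give
\[
\chi_z=D\kappa,\qquad \chi_{\bz}=\bar\alpha\<H,\ve\>,\qquad \chi_{z\bz}=(\tau_{\bz}-h)\chi .
\]
Thus
\[
\Lambda_{z\bz}=|\chi_z|^2+|\chi_{\bz}|^2-(h+|\alpha|^2)|\chi|^2,\qquad |\Lambda_z|\le|\chi|(|\chi_z|+|\chi_{\bz}|).
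\]
Put $t=|\chi_z|/\Lambda$. By \eqref{hq} we have $h/\Lambda\ge-2|D|t$, and so
\[
(\log\Lambda)_{z\bz}\ge t^2-2t|\chi_{\bz}|-h+\frac h\Lambda-|\alpha|^2\ge-(|\chi_{\bz}|+|D|)^2-h-|\alpha|^2 .
\]
Add the four estimates and use \eqref{hq}. The terms in $\kappa$ and $|\chi|^2$ cancel, leaving
\[
(\log E)_{z\bz}\ge|D|^2(|\sigma|^2+|H|^2)-4|\alpha|^2-(|\chi_{\bz}|+|D|)^2 .
\]
Since $2|\alpha|^2=|B|^2|D|^2$ and $|\chi_{\bz}|\le|\alpha||H|$, this implies \eqref{logE}.
\end{proof}

\begin{proposition}\label{prop-finite}
If $M$ is not totally umbilic, then $B$ vanishes to finite order at every umbilic point.
\end{proposition}

\begin{proof}
It suffices to prove this at points $x_0\in\overline U$. Indeed, some derivative of $B$ is then nonzero near each such point, so $\overline U$ is open and equals $M$.

Suppose that $B$, and hence $E$, vanishes to infinite order at $x_0\in\overline U$. Take $\Omega$ and $\BB$ as in Section~4, and put $\rho=|f|$ and $c=R^2-\rho^2$. The letter $C$ denotes constants depending only on $\Omega$. We shall apply the maximum principle to pairs of points on a common leaf of $U\cap\Omega$. By \eqref{E} and Lemma~\ref{lem-leaf}, $E|D|^2$ is constant on each leaf.

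\medskip\noindent
\textbf{Step 1.} \emph{If $x,y$ lie on the same leaf, then $E(y)^3\le CE(x)$.}

The function $\sqrt E$ is Lipschitz on $\Omega$, say with constant $C_0$. Put $\delta=\sqrt{E(y)}/(2C_0)$. Within distance $\delta$ of $y$ we have $E\ge E(y)/4$, so we may assume $|x-y|>\delta$.

By Lemma~\ref{lem-leaf} the leaf contains a circular arc or a segment from $y$ to $x$. Choose points $y_0,y_1,y_2$ on it at distances $0,\delta/2,\delta$ from $y$. Then $|D(y_j)|\le2|D(y)|$. The lifts of concyclic points span a $3$-space, so $Y(x)=\sum\lambda_jY(y_j)$. The Gram matrix of the $Y(y_j)$ has zero diagonal, and its other entries lie in $[-2\delta^2,-\delta^2/8]$. Its inverse is therefore $O(\delta^{-2})$, and $|\lambda_j|\le C\delta^{-2}$.

Since $D$ is linear in $Y$, we get $|D(x)|\le C\delta^{-2}|D(y)|$. This is the claim.

\medskip\noindent
\textbf{Step 2.} \emph{Two barriers.}

By \eqref{fzz}, along any radial section,
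\[
(\rho^2)_{z\bz}=2|D|^2\big(1+\<f,H-\re\sigma\>\big),\qquad |(\rho^2)_z|^2=4|D|^2|\<f,e\>|^2 .
\]
Hence $(\log c^2)_{z\bz}\ge-C|D|^2\big((1+|\sigma|)/c+1/c^2\big)$. The term $|\sigma|^2$ in \eqref{logE} absorbs the term in $|\sigma|$, and we obtain
\begin{equation}\label{bar1}
\big(\log(c^2E)\big)_{z\bz}\ge-C|D|^2/c^2 .
\end{equation}

Now let $x\ne x_0$ be a critical point of $\rho$ on its leaf, so that $f(x)\perp\DD^\bot_x$. The normal component of $f$ is $O(\rho^2)$. So at $x$,
\[
(\rho^2)_{z\bz}=2|D|^2(1+O(\rho^2)),\qquad |(\rho^2)_z|^2=2|D|^2\rho^2(1+O(\rho^2)).
\]
The function $\varphi(\rho)=\rho-\log\rho$ therefore satisfies $\varphi_{z\bz}=|D|^2\big(\frac1{2\rho}+O(1)\big)$. Fix $\rho_0<\min(1,R/2)$ so small that, at all such points with $\rho\le\rho_0$,
\begin{equation}\label{bar2}
\varphi_{z\bz}\ge|D|^2 .
\end{equation}
Note that $\varphi'<0$ on $(0,\rho_0]$.

\medskip\noindent
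\textbf{Step 3.} \emph{The maximum principle.}

For a large constant $j$ consider
\[
\Psi(y,x)=\log(c^2E)(y)+j\,\varphi(\rho(x)),
\]
defined on the pairs $y,x$ in a common leaf with $0<\rho(x)\le\rho_0$. Such pairs exist with $y=x$ and $\rho(x)<\rho_0$, because $x_0\in\overline U$. Fix one of them. If $j$ is large, the value of $\Psi$ there exceeds all its values on $\{\rho(x)=\rho_0\}$.

By Step~1 and the infinite order of vanishing, $\Psi\to-\infty$ uniformly as $\rho(x)\to0$. So along a maximizing sequence both $\rho(x)$ and $(c^2E)(y)$ stay away from zero. Take a limit $(y,x)$. By Corollary~\ref{cor-E}, $y\in U\cap\Omega$. By continuity $Y(x)$ lies in the space $W$ at $y$, so $x$ is on the leaf of $y$ by Lemma~\ref{lem-leaf}. Thus $\Psi$ attains its maximum at a pair with $0<\rho(x)<\rho_0$.

Moving $x$ in the leaf shows that it is a critical point of $\rho$ there. The inequality $\Psi(y,x)\ge\Psi(x,x)$ gives
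\[
|D(y)|/c(y)\le|D(x)|/c(x).
\]
Finally, move both points along their radial sections over the same leaf space, as Lemma~\ref{lem-leaf} permits. By \eqref{bar1} and \eqref{bar2},
\[
0\ge\Psi_{z\bz}\ge-C\frac{|D(y)|^2}{c(y)^2}+j|D(x)|^2\ge|D(x)|^2\Big(j-\frac{C}{c(x)^2}\Big).
\]
Since $c(x)\ge R^2/2$ and $C$ does not depend on $j$, this is impossible for large $j$.
\end{proof}

\section{The mean curvature spheres extend across umbilic points}

\begin{proof}[Proof of Theorem~\ref{thm-local}(1)]
By Proposition~\ref{prop-U} we need only consider an umbilic point $x_0$. By Proposition~\ref{prop-finite} it has finite order $k$, so \eqref{taylor} and Lemma~\ref{lem-leading} apply. Let $\Sigma\subset\Omega$ be a small disc in the coordinate surface $x_3=\dots=x_m=0$. On $\Sigma$, the norm $|B|$ is comparable to $|\zeta|^k$, and $\Theta=O(|\zeta|^k)$. Hence $\Sigma\setminus\{x_0\}\subset U$. Since $|\Theta|=|B||\chi|$, the function $\chi$ is bounded on $\Sigma\setminus\{x_0\}$.

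The orthogonal projection onto $\DD$ is $\Pi=2|B|^{-2}\sum_rB_{n_r}^2$, where $\{n_r\}$ is an orthonormal normal frame. Let $\Pi_0$ be the projection onto $T_{x_0}\Sigma$. By Lemma~\ref{lem-leading}, there is a constant $c_0>0$ such that on $\Sigma$
\[
2\sum\nolimits_rB_{n_r}^2=c_0|\zeta|^{2k}\Pi_0+O(|\zeta|^{2k+1}),\qquad |B|^2=c_0|\zeta|^{2k}+O(|\zeta|^{2k+1}).
\]
The remainders are smooth, so their derivatives are $O(|\zeta|^{2k})$. Thus $\Pi$ has bounded derivative on $\Sigma\setminus\{x_0\}$, and it extends as a Lipschitz map with value $\Pi_0$ at $x_0$.

Consequently $|\Pi v|^2$ is a Lipschitz Riemannian metric on $\Sigma$. By the Korn--Lichtenstein theorem it has an isothermal coordinate $z$ which is a $C^1$ diffeomorphism, with $z(x_0)=0$. Orient $\DD$ along $\Sigma$ by means of $z$. By \eqref{dz}, away from $x_0$ the function $z$ is a holomorphic coordinate on the local leaf spaces.

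The mean curvature sphere $\Xi$ is smooth on $M$. So its restriction to $\Sigma$ is a $C^1$ function of $z$, which solves \eqref{harm} for $z\ne0$. It is therefore a weak solution on the whole disc, and is real analytic in $z$.

The holomorphic section $\beta_z$ equals $z^l\beta'$, with $l\ge0$ and $\beta'$ nowhere zero. It has rank one, so its image $[\eta]$ and the image $[\bar\xi]$ of its transpose extend analytically to $z=0$. The line $[\xi]$ is still spanned by a unit isotropic vector, since $N$ is spacelike. The same holds for $[\eta]$, because $\eta=e^\sharp-\chi Y$ is unit isotropic and bounded. Hence $\Xi$ is admissible on $\Sigma$. Moreover $\eta(0)\equiv e_0^\sharp\pmod Y$ for a unit isotropic vector $e_0\in T_{x_0}\Sigma\otimes\C$.

By continuity, $Y|_\Sigma$ is a $C^1$ section of $W$. At $z=0$ we get, on $T_{x_0}\Sigma$,
\[
-\<w,Y\>\,dz=\<dY,\eta\>=\<\cdot,e_0\>\ne0 .
\]
So the envelope of $\Xi$ is immersed near $(0,[Y(x_0)])$. By Lemma~\ref{lem-leaf} its nearby points with $z\ne0$ lie in $\Omega$. As $\Omega$ is closed in $\BB$, so do those with $z=0$. Both manifolds have dimension $m$, so they coincide near $x_0$.

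The envelope is real analytic. By Theorem~\ref{thm-local}(2), its umbilic set near $x_0$ is an open piece of the sphere $L_0$.
\end{proof}

\section{Closed Wintgen ideal submanifolds}

\begin{proof}[Proof of Theorem~\ref{thm-closed}(1) and (2)]
A closed totally umbilic submanifold is a round sphere, so assume that $M$ is not totally umbilic.

By Theorem~\ref{thm-local}, $W$ extends from the dense set $U$ to a smooth map on $M$. Since $w\ne0$ at regular points, \eqref{dZ} shows that this map has constant rank two. Its kernel extends $\DD^\bot$. The leaves of the extended foliation are components of fibers of $W$, so they are compact. They have trivial holonomy, because $W$ is injective on small transversals.

Pass to a double cover, if necessary, to orient $\DD$. By Reeb stability the leaf space is then a closed Riemann surface $\Sigma$, and the mean curvature sphere is an admissible map on $\Sigma$. The map from $M$ to the envelope $\widehat M$ is a local diffeomorphism from a compact manifold to a connected one, hence a finite covering. So all points of $\widehat M$ are regular:
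\[
\<w,Y\>\ne0\quad\text{for every null vector }0\ne Y\in W .
\]

Let $V=\mathrm{Span}_\R\{\re w,\im w\}$. Its orthogonal complement in $W$ has dimension at least $m-2$ and contains no null line, so it is definite. Thus at each point one of the following holds:

(I) $V$ contains a timelike vector;

(II) $m=3$, and $V$ is a spacelike plane.

\noindent Both conditions are open, so one of them holds on all of $\Sigma$. Fix a time orientation of $\LL$.

\medskip\noindent
\textbf{Case (I) is impossible.} At a given point, choose a Lorentz plane containing $V$, with a future null basis $N_1,N_2$ satisfying $\<N_1,N_2\>=-\frac12$. Write $w=\lambda_1N_1+\lambda_2N_2$. Some complex multiple of $w$ has future timelike real part. So $\lambda_1\lambda_2\ne0$, and $\lambda_1/\lambda_2$ is not a negative real number. Write $\lambda_1/\lambda_2=\lambda^2$ with $\re\lambda>0$, and put $s=\lambda\lambda_2$. Then
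\[
s^2=-q\ne0,\qquad w/s=\lambda N_1+\lambda^{-1}N_2 .
\]
Thus exactly one square root $s$ of $-q$ makes $\re(w/s)$ future timelike, and this root is smooth.

The $\LL^\C$-valued $1$-form $\bar s\,\eta\,d\bz$ depends neither on the coordinate nor on the phase of $\eta$, so it is defined on all of $\Sigma$. By \eqref{integr}, $s_{\bz}=-\bar\tau s$. With \eqref{structure} this gives
\[
d(\bar s\,\eta\,d\bz)=\bar s\,w\,dz\wedge d\bz=|s|^2\,\frac ws\,dz\wedge d\bz .
\]
By Stokes' theorem, $\int_\Sigma|s|^2\re(w/s)\,i\,dz\wedge d\bz=0$. But an integral of future timelike vectors is nonzero. This contradiction excludes (I), and proves part (1).

\medskip\noindent
\textbf{Case (II).} Let $T\in W$ be the future unit timelike vector orthogonal to $V$. There is a unit isotropic $\psi\in V^\C$, unique up to a phase, such that
\[
w=r_1\psi+r_2\bar\psi,\qquad |r_1|>|r_2| .
\]
Put $t_1=\<T_z,\psi\>$ and $t_2=\<T_{\bz},\psi\>$. By \eqref{dZ},
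\begin{equation}\label{psi}
\psi_z=\vartheta\psi+t_1T-r_2\bar\eta,\qquad
\psi_{\bz}=-\bar\vartheta\psi+t_2T-\bar r_1\eta,\qquad
T_z=\bar t_2\psi+t_1\bar\psi
\end{equation}
for some function $\vartheta$. The three components of $\nabla^W_{\bz}w=-\bar\tau w$ give
\[
(r_2/r_1)_{\bz}=-2\bar\vartheta\,(r_2/r_1),\qquad r_1t_2+r_2\bar t_1=0 .
\]
In particular $|t_2|\le|t_1|$. Hence
\[
2\re\vartheta_{\bz}=\<\psi_z,\bar\psi_{\bz}\>-\<\psi_{\bz},\bar\psi_z\>=|r_2|^2-|r_1|^2+|t_2|^2-|t_1|^2<0 .
\]
The function $|r_2/r_1|$ is globally defined, and where it is nonzero,
\[
\big(\log|r_2/r_1|^2\big)_{z\bz}=-4\re\vartheta_{\bz}>0 .
\]
So it has no positive maximum. Therefore $r_2\equiv0$, and then $t_2\equiv0$.

Now $T_z=t_1\bar\psi$, and \eqref{psi} gives $T_{z\bz}\equiv|t_1|^2T\pmod{\bar\psi}$. Since $T_{z\bz}$ is real, it equals $|t_1|^2T$. Integration over $\Sigma$ gives $t_1\equiv0$. Thus $T$ is constant.

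After a Lorentz transformation, $\Sp^n$ is the unit sphere of $T^\bot=\R^{n+1}$, embedded by $x\mapsto[T+x]$. From \eqref{psi} and \eqref{structure},
\[
\bar\psi_{\bz}=\bar\vartheta\bar\psi,\qquad
\bar\psi_z=-\vartheta\bar\psi-r_1\bar\eta,\qquad
\bar\eta_z=-\tau\bar\eta-\alpha\bar\xi .
\]
So $[\gamma]=[\bar\psi]$ is a holomorphic immersion into $\C P^n$. The vectors $\gamma,\gamma',\gamma''$ lie in the isotropic space spanned by $\bar\psi,\bar\eta,\bar\xi$. The curve is not contained in a line, because $\alpha\not\equiv0$. The null lines of $W$ are the $[T+x]$ with $x$ a unit vector of $V$, so $\widehat M=M_\gamma$. Finally $N\perp T$. This means that the mean curvature spheres are great spheres, that is, $f$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-closed}(3)]
The osculating flag of $[\gamma]$ up to order two extends holomorphically over the inflection points, and it is isotropic. Let $\bar\psi,\bar\eta,\bar\xi$ be a local unitary frame adapted to it. The Frenet equations, after conjugation, are
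\[
\begin{gathered}
\psi_z=\vartheta\psi,\qquad \psi_{\bz}=-\bar\vartheta\psi-\bar r_1\eta,\qquad \xi_z=\theta\xi+\alpha\eta,\\
\eta_z=\tau\eta+r_1\psi,\qquad \eta_{\bz}=-\bar\tau\eta-\bar\alpha\xi .
\end{gathered}
\]
Here $r_1\ne0$ because $[\gamma]$ is an immersion, and $\alpha$ vanishes exactly at the inflection points.

Let $\LL=\R T\oplus\R^{n+1}$, and let $N$ be the real orthogonal complement of $T,\psi,\bar\psi,\eta,\bar\eta$. Of these five vectors, only $\bar\eta$ has a $z$-derivative with an $N$-component, namely $-\alpha\bar\xi$. So \eqref{adm} and \eqref{structure} hold with $w=r_1\psi$, and $N$ is admissible by Lemma~\ref{lem-structure}. Its envelope is $M_\gamma$. On it, $\<w,T+x\>=r_1\<\psi,x\>\ne0$. Now apply Theorem~\ref{thm-local}(2). Minimality follows from $N\perp T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $n=5$. Away from the inflection points, $\gamma,\gamma',\gamma''$ span a maximal isotropic subspace $F\subset\C^6$. Differentiating the isotropy relations shows that $\gamma'''\in F^\bot=F$, so $F$ is constant. The map $\re:F\to\R^6$ defines an orthogonal complex structure on $\R^6$. For this structure, $M_\gamma$ is the Hopf lift of the plane curve $[\gamma]\subset P(F)$. Conversely, every curve in $P(F)$ is $2$-isotropic.

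The Wronskian $\gamma\wedge\gamma'\wedge\gamma''$ is a section of a line bundle of degree $3d+3(2g-2)$. For $d\ge2$ this degree is zero only when $d=2$ and $g=0$.
\end{proof}

\section{Relationship with superminimal surfaces in $\mathbb H^4$}

A minimal surface $\Sigma\subset\mathbb H^4$ is \emph{superminimal} if its curvature ellipses are circles. Write $\R^{m+2}=\R^3\times\R^{m-1}$. The complement of $\R^3$ is conformal to $\mathbb H^4\times\Sp^{m-2}$, so the rotational submanifold $\Sigma\times\Sp^{m-2}$ is Wintgen ideal; compare \cite{XLMW2}. It is totally umbilic only if $\Sigma$ is totally geodesic. Such submanifolds show that two hypotheses of our theorems cannot be dropped.

\begin{remark}
Closed cannot be replaced by complete in Theorem~\ref{thm-closed}. By Forstneri\v c \cite[Theorem 1.2]{F1}, $\mathbb H^4$ contains complete, relatively compact, immersed superminimal discs. They are not totally geodesic. On the associated rotational submanifolds the conformal factor is bounded above and below. So these are complete in $\Sp^{m+2}$, for every $m\ge3$.
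\end{remark}

\begin{remark}\label{rem-C21}
Theorems~\ref{thm-local}(1) and \ref{thm-closed} fail for submanifolds of class $C^{2,1}$. By the twistor correspondence (see \cite{F2}), the quaternionic map $(z_1+z_2j)^{-1}(z_3+z_4j)$ sends holomorphic curves in $\C P^3$ satisfying
\[
z_1dz_2-z_2dz_1-z_3dz_4+z_4dz_3=0
\]
to superminimal surfaces of the Poincar\'e ball, wherever the image is immersed and lies in the ball.

Take the curve $[1:\delta z^3/3:z:\delta z^2]$, $|z|\le2$, with $\delta>0$ small. Its image is a smoothly embedded disc transverse to the unit sphere. Let $\Sigma$ be the part inside the ball. Its expansion $z+\delta z^2j+O(|z|^3)$ shows that it is not totally geodesic. Being minimal and smooth up to the boundary, it meets the sphere at infinity orthogonally.

In the half-space model, $\Sigma$ is therefore near its boundary a smooth graph $F(s,r)$, $r\ge0$, with $F_r(s,0)=0$. The closure of $\Sigma\times\Sp^{m-2}$ is there the graph of $F(s,|x'|)$, $x'\in\R^{m-1}$, which is of class $C^{2,1}$. By continuity it is Wintgen ideal along the axis as well, where it has a curve of umbilic points. We obtain a closed, non-round, Wintgen ideal $m$-sphere of class $C^{2,1}$ in $\Sp^{m+2}$, for every $m\ge3$.

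Our proofs use $C^\infty$ regularity. We do not know whether $C^3$ is enough.
\end{remark}

\end{document}
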